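\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypothesis}{Hypothesis}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbb{W}_2}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\Law}{\mathscr{L}}
\newcommand{\Pt}{\mathscr{P}_2}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{\Large\bf The Optimal Strong Rate in the Averaging Principle for Slow-Fast McKean-Vlasov SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

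\noindent{\bf Abstract.} We prove that the slow component of a slow-fast McKean-Vlasov SPDE with monotone coefficients converges to the averaged solution with strong order $1/2$. The assumptions are weaker than those under which Hong, Li and Liu obtained order $1/6$. They involve no differentiability, no ellipticity and no regularity of the initial values. Both the order and the dissipativity threshold are optimal. The same order is obtained for higher moments, uniformly in time when the averaged equation is stable, for coefficients depending on the joint law of both components, and in probability for locally monotone equations without distribution dependence.

\medskip
\noindent{\bf Keywords:} SPDE; Distribution dependence; Averaging principle; Optimal rate; Monotone operator; Porous media equation.

\section{Introduction}

McKean-Vlasov equations describe a typical member of a large system with mean-field interaction. When the members have both slow and fast degrees of freedom, one is led to systems of the form
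\begin{equation}\label{sys}
\left\{\begin{aligned}
dX^\e_t&=\big[A_1(X^\e_t,\Law_{X^\e_t})+f(X^\e_t,\Law_{X^\e_t},Y^\e_t)\big]dt+B_1(X^\e_t,\Law_{X^\e_t})dW^1_t,\\
dY^\e_t&=\frac1\e A_2(X^\e_t,\Law_{X^\e_t},Y^\e_t)dt+\frac1{\sqrt\e}B_2(X^\e_t,\Law_{X^\e_t},Y^\e_t)dW^2_t,\\
X^\e_0&=\xi,\qquad Y^\e_0=\zeta.
\end{aligned}\right.
\end{equation}
Here $\Law_X$ is the law of $X$, the noises are independent, and $A_1,A_2$ are nonlinear monotone operators, such as the porous media operator or the $p$-Laplacian. The averaging principle asserts that, as $\e\to0$, the process $X^\e$ approaches the solution $\bar X$ of an equation in which $f$ is averaged over the equilibrium of the fast motion. It goes back to Khasminskii \cite{K} for SDEs and to Cerrai and Freidlin \cite{CF} for SPDEs. We say that the strong order is $a$ if the root mean square error is $O(\e^a)$.

Linear examples show that the order is at most $1/2$, see \cite{L}. For semilinear SPDEs this order has been reached by means of Poisson equations, under additional regularity assumptions. See Br\'ehier \cite{Br}, R\"ockner, Xie and Yang \cite{RXY}, Ge, Sun and Xie \cite{GSX}, and, for the Burgers equation, Gao and Sun \cite{GS}. For finite dimensional McKean-Vlasov equations, R\"ockner, Sun and Xie \cite{RSX} obtained order $1/3$ by time discretization and order $1/2$ for smooth coefficients. Recently Sheng, Wu and Yin \cite{SWY} reached order $1/2$ without differentiability, for finite dimensional mean-field forward-backward systems with globally Lipschitz coefficients.

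Less is known for quasilinear equations. Strong convergence holds for locally monotone coefficients \cite{LRSX,CSX}. For system \eqref{sys}, Hong, Li and Liu \cite[Theorem 2.2]{HLL} proved order $1/6$, and we know of no better rate in this generality. In this paper we show that their hypotheses already imply
\begin{equation}\label{goal}
\E\Big(\sup_{t\in[0,T]}\|X^\e_t-\bar X_t\|_{H_1}^2\Big)\le C\e .
\end{equation}
We also relax their dissipativity condition $\kappa>2L_{B_2}^2$ to $2\kappa>L_{B_2}^2$, without which averaging can fail.

Let $G$ be the oscillating part of the slow drift. For Lipschitz equations it suffices to estimate $\int_0^tG_s\,ds$. For a monotone operator one has only the energy inequality, which contains $\int_0^t\la G_s,Z_s\ra ds$, where $Z$ is the error itself. Freezing $Z$ on intervals of length $h$ costs its time increments, for which the available bound is of order $h^{1/2}$. This is too large to give \eqref{goal}. Instead, we predict $Z_t$ from time $t-h$ by \emph{switching off $G$ and continuing to run the nonlinear equation}. The prediction does not involve the fast noise after time $t-h$. By monotonicity its error is of order $h$, however rough the solution is. This is the main new step.

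Several other ingredients have precedents. The splitting of $G$ into a conditional bias and a conditionally centred part is used in \cite{SWY}. The expansion of the centred part into martingale differences goes back to Gordin \cite{Go} and McLeish \cite{Mc}. Measuring a process by how well it can be predicted is familiar from stochastic sewing, see \cite{Ge}. The integrated increment bound of Lemma \ref{inc} is an $L^p$ version of \cite[Lemma 4.2]{HLL}.

Section 2 contains the hypotheses and results. Section 3 treats well-posedness, and Section 4 proves the averaging theorems. Section 5 gives applications and the examples showing optimality.

\section{Main Results}

For $i=1,2$, let $U_i,H_i$ be separable Hilbert spaces and let $V_i\subset H_i\subset V_i^*$ be a Gelfand triple with $V_i$ reflexive. We write $|\cdot|$ for the norms of $H_i$ and of the Hilbert-Schmidt space $L_2(U_i,H_i)$, and $\la\cdot,\cdot\ra$ for inner products and dualities. The space $\Pt(H)$ of probability measures with finite second moment carries the Wasserstein distance $\W$. We put
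\[
m(\mu)=\mu(|\cdot|^2)^{1/2},\qquad \|\xi\|_q=(\E|\xi|^q)^{1/q},\qquad Z^*=\sup_{t\le T}|Z_t|.
\]
Let $(W^1,W^2)$ be a cylindrical Wiener process on $U_1\times U_2$ with respect to a filtration $(\F_t)_{t\ge0}$ satisfying the usual conditions. Thus $\F_0$, $W^1$ and $W^2$ are independent. The initial values $\xi\in H_1$ and $\zeta\in H_2$ are $\F_0$-measurable. The coefficients are measurable maps
\begin{gather*}
A_1:V_1\times\Pt(H_1)\to V_1^*,\qquad B_1:V_1\times\Pt(H_1)\to L_2(U_1,H_1),\\
f:H_1\times\Pt(H_1)\times H_2\to H_1,\\
A_2:H_1\times\Pt(H_1)\times V_2\to V_2^*,\qquad B_2:H_1\times\Pt(H_1)\times V_2\to L_2(U_2,H_2).
\end{gather*}
The next two hypotheses are those of \cite{HLL}, except that $\alpha\ge2$ is required there. All inequalities are assumed for all values of the arguments.

\begin{hypothesis}\label{h1}
There are $\alpha>1$ and $\theta,c_1>0$ with the following properties.
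\begin{itemize}
\item[\bf(A1)] $(u,\mu)\mapsto\la A_1(u,\mu),w\ra$ is continuous for each $w\in V_1$.
\item[\bf(A2)] $f$ and $B_1$ are Lipschitz with respect to $|\cdot|$ and $\W$, and
\begin{equation}\label{mon}
\la A_1(u,\mu)-A_1(u',\mu'),u-u'\ra\le c_1\big(|u-u'|^2+\W(\mu,\mu')^2\big).
\end{equation}
\item[\bf(A3)] $2\la A_1(u,\mu),u\ra+|B_1(u,\mu)|^2\le-\theta\|u\|_{V_1}^\alpha+c_1(1+|u|^2+m(\mu)^2)$.
\item[\bf(A4)] $\|A_1(u,\mu)\|_{V_1^*}^{\alpha/(\alpha-1)}\le c_1(1+\|u\|_{V_1}^\alpha+m(\mu)^2)$.
\end{itemize}
\end{hypothesis}

Write $\delta A_2=A_2(u,\mu,v)-A_2(u',\mu',v')$, and define $\delta B_2$ likewise.

\begin{hypothesis}\label{h2}
There are $\beta>1$ and $\eta,\kappa,L_{B_2},c_2>0$ with the following properties.
\begin{itemize}
\item[\bf(H1)] $(u,\mu,v)\mapsto\la A_2(u,\mu,v),w\ra$ is continuous for each $w\in V_2$.
\item[\bf(H2)] $\la\delta A_2,v-v'\ra\le-\kappa|v-v'|^2+c_2(|u-u'|^2+\W(\mu,\mu')^2)$, and\\
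$|\delta B_2|\le L_{B_2}|v-v'|+c_2(|u-u'|+\W(\mu,\mu'))$.
\item[\bf(H3)] $2\la A_2(u,\mu,v),v\ra+|B_2(u,\mu,v)|^2\le-\eta\|v\|_{V_2}^\beta+c_2(1+|v|^2+|u|^2+m(\mu)^2)$.
\item[\bf(H4)] $\|A_2(u,\mu,v)\|_{V_2^*}^{\beta/(\beta-1)}\le c_2(1+\|v\|_{V_2}^\beta+|u|^2+m(\mu)^2)$.
\end{itemize}
\end{hypothesis}

We extend $B_i$ from $V_i$ to $H_i$ by continuity. For $p\ge2$ we use the following dissipativity condition.
\begin{itemize}
\item[$(\mathbf D_p)$] There are $\kappa_1>0$ and $\kappa_2,c_3\ge0$ such that
\[
2\la\delta A_2,v-v'\ra+(p-1)|\delta B_2|^2\le-\kappa_1|v-v'|^2+c_3|u-u'|^2+\kappa_2\W(\mu,\mu')^2 .
\]
\end{itemize}
By (H2) and Young's inequality, $(\mathbf D_p)$ holds whenever $2\kappa>(p-1)L_{B_2}^2$. Clearly $(\mathbf D_p)$ implies $(\mathbf D_2)$.

\begin{definition}
A solution of \eqref{sys} on $[0,T]$ is a continuous adapted $H_1\times H_2$-valued process with $\|(X^\e)^*\|_2<\infty$, whose paths lie a.s.\ in $L^\alpha(0,T;V_1)\times L^\beta(0,T;V_2)$ and satisfy the integrated equations in $V_1^*\times V_2^*$.
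\end{definition}

\begin{theorem}\label{T1}
Let $p\ge2$ and $\xi,\zeta\in L^p(\Omega)$. Under Hypotheses \ref{h1}, \ref{h2} and $(\mathbf D_p)$, system \eqref{sys} has a unique solution for all $\e,T>0$, and $(X^\e)^*\in L^p(\Omega)$.
\end{theorem}

For $\alpha\ge2$ and deterministic initial values, this is the solution of \cite[Theorem 2.1]{HLL}. As recalled in Section 4.1, the frozen equation
\begin{equation}\label{frozen}
dY_t=A_2(x,\mu,Y_t)dt+B_2(x,\mu,Y_t)dW^2_t
\end{equation}
has a unique invariant probability measure $\nu^{x,\mu}$. With $\bar f(x,\mu)=\int f(x,\mu,y)\nu^{x,\mu}(dy)$, the averaged equation is
\begin{equation}\label{av}
d\bar X_t=\big[A_1(\bar X_t,\Law_{\bar X_t})+\bar f(\bar X_t,\Law_{\bar X_t})\big]dt+B_1(\bar X_t,\Law_{\bar X_t})dW^1_t,\qquad\bar X_0=\xi.
\end{equation}
Our main result is the following.

\begin{theorem}\label{T2}
Let $p\ge2$ and assume Hypotheses \ref{h1} and \ref{h2}. Suppose that $2\kappa>(p-1)L_{B_2}^2$, or more generally that $(\mathbf D_p)$ holds. Then for all $T>0$, $\e\in(0,1]$ and $\xi,\zeta\in L^p(\Omega)$,
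\begin{equation}\label{main}
\E\Big(\sup_{t\in[0,T]}|X^\e_t-\bar X_t|^p\Big)\le C_T\big(1+\E|\xi|^p+\E|\zeta|^p\big)\,\e^{p/2},
\end{equation}
where $C_T$ depends only on $T$, $p$ and the coefficients.
\end{theorem}

\begin{remark}
The examples of Section 5.3 show that the exponent $p/2$ cannot be increased, that averaging can fail altogether if $2\kappa\le L_{B_2}^2$, and that the left side of \eqref{main} can diverge if $2\kappa<(p-1)L_{B_2}^2$. For $p=2$ the range of constants is therefore exact. For $p>2$ we do not treat the case of equality.
\end{remark}

We give three extensions. The first concerns long times and needs stability of the averaged equation only.

\begin{theorem}\label{T3}
In the setting of Theorem \ref{T2}, suppose there are $T_0>0$ and $\lambda\in(0,1)$ such that, on any stochastic basis, any two solutions of \eqref{av} with initial values in $L^p(\Omega)$ satisfy
$\|\bar X_{T_0}-\bar X'_{T_0}\|_p\le\lambda\|\bar X_0-\bar X'_0\|_p$.
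Then there are $C,\e_0>0$ such that
\[
\sup_{t\ge0}\|X^\e_t-\bar X_t\|_p\le C(1+\|\xi\|_p+\|\zeta\|_p)\sqrt\e,\qquad0<\e\le\e_0 .
\]
\end{theorem}

The second allows every coefficient to depend on the joint law. The form of the limit was identified in finite dimensions in \cite{SWY,AO}. The statement contains the purely forward case of the estimate in \cite{SWY}.

\begin{theorem}\label{T4}
Replace $\Pt(H_1)$ by $\Pt(H_1\times H_2)$ in the hypotheses, and $\Law_{X^\e_t}$ by $\Law_{(X^\e_t,Y^\e_t)}$ in \eqref{sys}. Assume Hypotheses \ref{h1}, \ref{h2} and $(\mathbf D_2)$ with $\kappa_2<\kappa_1$, and let $\xi,\zeta\in L^2(\Omega)$. For each $\mu\in\Pt(H_1)$, the equation $\pi(dx,dy)=\mu(dx)\nu^{x,\pi}(dy)$ has a unique solution $\pi=\Pi(\mu)$ in $\Pt(H_1\times H_2)$. The system has a unique solution, and \eqref{main} holds with $p=2$, where $\bar X$ solves \eqref{av} with $\Pi(\Law_{\bar X_t})$ in place of $\Law_{\bar X_t}$.
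\end{theorem}

The third concerns locally monotone equations, the class studied in \cite{LRSX}.

\begin{theorem}\label{T5}
Suppose that the coefficients do not depend on the measure and that $\xi,\zeta$ are deterministic. Assume Hypotheses \ref{h1}, \ref{h2} and $(\mathbf D_2)$, with \eqref{mon} and {\rm(A4)} weakened to
\[
\la A_1(u)-A_1(v),u-v\ra\le\rho(v)|u-v|^2,\qquad\|A_1(v)\|_{V_1^*}^{\alpha/(\alpha-1)}\le\rho(v),
\]
where $\rho(v)=c_1(1+\|v\|_{V_1}^\alpha)(1+|v|^\ell)$ for some $\ell\ge0$. Then \eqref{av} has a unique solution, and any family of solutions of \eqref{sys} satisfies
\[
\lim_{M\to\infty}\sup_{\e\in(0,1]}\PP\Big(\sup_{t\in[0,T]}|X^\e_t-\bar X_t|>M\sqrt\e\Big)=0 .
\]
\end{theorem}

In this last class the moments of the error may decay more slowly than every power of $\e$ (Section 5.3), so the formulation in probability cannot be avoided.

Below, $K=1+\|\xi\|_p+\|\zeta\|_p$. Constants never depend on $\e$.

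\section{Proof of Existence and uniqueness}

We use the classical theorem on monotone SPDEs (\cite{KR}, \cite[Theorems 4.2.4 and 4.2.5]{LR}). Let $A,B$ be progressively measurable coefficients on a Gelfand triple $V\subset H\subset V^*$, with $A$ hemicontinuous. Suppose that for some $a>1$, $c,\theta>0$ and some adapted $\varphi\in L^1([0,T]\times\Omega)$,
\begin{equation}\label{KR}
\begin{gathered}
2\la A(u)-A(v),u-v\ra+|B(u)-B(v)|^2\le c|u-v|^2,\\
2\la A(v),v\ra+|B(v)|^2\le\varphi_t+c|v|^2-\theta\|v\|_V^a,\qquad
\|A(v)\|_{V^*}^{a/(a-1)}\le\varphi_t+c\|v\|_V^a .
\end{gathered}
\end{equation}
Then, for each square integrable initial value, $dX=A(X)dt+B(X)dW$ has a unique solution in $L^a([0,T]\times\Omega;V)\cap L^2(\Omega;C([0,T];H))$. Moreover, It\^o's formula for $|X_t|^2$ holds whenever, almost surely, $X\in L^a(0,T;V)$, the drift lies in $L^{a/(a-1)}(0,T;V^*)$ and the diffusion coefficient is square integrable in time \cite{KR}.

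By uniqueness, a solution is adapted to every smaller filtration to which the noise and the data are adapted. We shall use this repeatedly.

First consider the fast equation with a prescribed \emph{input} $(u,\mu)$:
\begin{equation}\label{fast}
dY_t=\e^{-1}A_2(u_t,\mu_t,Y_t)dt+\e^{-1/2}B_2(u_t,\mu_t,Y_t)dW^2_t .
\end{equation}
Here $u$ is progressively measurable for some filtration $(\mathscr A_t)$ in which $W^2$ is a Wiener process, $\mu$ is deterministic and measurable, and $N_t=1+|u_t|+m(\mu_t)$ belongs to $L^2([0,T]\times\Omega)$. Under Hypothesis \ref{h2}, conditions \eqref{KR} hold with $a=\beta$ and $\varphi$ a multiple of $N^2$. So \eqref{fast} is well posed.

\begin{lemma}\label{Lfast}
Assume $(\mathbf D_p)$, and let $\gamma=\kappa_1/8$ and $q\in\{2,p\}$. Let $Y,Y'$ solve \eqref{fast} with inputs $(u,\mu)$ and $(u',\mu')$, and put $d_t=|u_t-u'_t|+\W(\mu_t,\mu'_t)$. Then for $s\le t$,
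\begin{align}
\E\big[|Y_t-Y'_t|^q\,\big|\,\mathscr A_s\big]&\le e^{-q\gamma(t-s)/\e}|Y_s-Y'_s|^q+\frac C\e\int_s^te^{-q\gamma(t-r)/\e}\,\E[d_r^q|\mathscr A_s]\,dr,\label{f1}\\
\|Y_t\|_q&\le e^{-\gamma t/\e}\|Y_0\|_q+C\sup_{r\le t}\|N_r\|_q.\label{f2}
\end{align}
If $Y_0=Y_0'$, then for every stopping time $\tau\le T$,
\begin{equation}\label{f3}
\E\int_0^\tau|Y_t-Y'_t|^qdt\le C\,\E\int_0^\tau d_t^q\,dt .
\end{equation}
The constant $C$ does not depend on $T$.
\end{lemma}

\begin{proof}
Let $\Delta=Y-Y'$. It\^o's formula, $(\mathbf D_p)$ and Young's inequality give, with a local martingale $M$,
\begin{align*}
d|\Delta_t|^q&\le\frac q{2\e}|\Delta_t|^{q-2}\big(-4\gamma|\Delta_t|^2+Cd_t^2\big)dt+dM_t\\
&\le\frac1\e\big(-q\gamma|\Delta_t|^q+Cd_t^q\big)dt+dM_t .
\end{align*}
Localization and Fatou's lemma yield \eqref{f3}. Multiplying first by $e^{q\gamma t/\e}$ yields \eqref{f1}.

For \eqref{f2}, let $Q=2\la A_2(u,\mu,v),v\ra+(p-1)|B_2(u,\mu,v)|^2$ and $N=1+|u|+m(\mu)$. Condition $(\mathbf D_p)$ at $(u',\mu',v')=(0,\delta_0,0)$ and condition (H3), each combined with the linear growth of $B_2$, give respectively
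\[
Q\le-\kappa_1|v|^2+C\|v\|_{V_2}+CN^2,\qquad Q\le C|v|^2-\eta\|v\|_{V_2}^\beta+CN^2 .
\]
Take a convex combination with a small weight on the second bound. Since $\beta>1$, we get $Q\le-4\gamma|v|^2+CN^2$. The preceding computation therefore applies to $(Y,N)$ in place of $(\Delta,d)$.
\end{proof}

Next consider the slow equation with prescribed data $(\mu,g,\sigma)$:
\begin{equation}\label{slow}
dX_t=[A_1(X_t,\mu_t)+g_t]dt+\sigma_tdW^1_t .
\end{equation}

\begin{lemma}\label{Lslow}
Let $X_0\in L^p(\Omega)$ and $\mu\in C([0,T];\Pt(H_1))$. Let $g,\sigma\in L^p([0,T]\times\Omega)$ be progressively measurable, with a.s.\ bounded paths in $H_1$ and $L_2(U_1,H_1)$. Then \eqref{slow} has a unique solution, and for $t\le T$,
\begin{equation}\label{s1}
\E\sup_{r\le t}|X_r|^p+\E\Big(\int_0^t\|X_r\|_{V_1}^\alpha dr\Big)^{\frac p2}\le C_T\E\Big[1+|X_0|^p+\int_0^t\big(|g_r|^p+|\sigma_r|^p+m(\mu_r)^p\big)dr\Big].
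\end{equation}
The solutions for two sets of data satisfy
\begin{equation}\label{s2}
\E\sup_{r\le t}|X_r-X'_r|^p\le C_T\E\Big[|X_0-X_0'|^p+\int_0^t\big(|g_r-g'_r|^p+|\sigma_r-\sigma'_r|^p+\W(\mu_r,\mu'_r)^p\big)dr\Big].
\end{equation}
\end{lemma}

\begin{proof}
Set $g$ and $\sigma$ equal to zero from the first time $\tau_n$ at which $|g|+|\sigma|$ exceeds $n$. The truncated equation satisfies \eqref{KR}. By monotonicity, two solutions agree as long as their data agree. Since a.s.\ $\tau_n=\infty$ for large $n$, this gives existence and uniqueness. By It\^o's formula and (A3),
\begin{align*}
|X_t|^2+\theta\int_0^t\|X_r\|_{V_1}^\alpha dr\le{}&|X_0|^2+C\int_0^t\big(1+|X_r|^2+|g_r|^2+|\sigma_r|^2+m(\mu_r)^2\big)dr\\
&+2\int_0^t\la X_r,\sigma_rdW^1_r\ra .
\end{align*}
Localize, take the supremum and raise to the power $p/2$. By the Burkholder-Davis-Gundy (BDG) and Young inequalities, the last term contributes at most $\frac12\E\sup_{r\le t}|X_r|^p+C_T\E\int_0^t|\sigma_r|^pdr$. Gronwall's lemma gives \eqref{s1}. The same argument for $|X-X'|^2$, with \eqref{mon} in place of (A3), gives \eqref{s2}.
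\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
Let $\mathbb S^p$ be the Banach space of continuous adapted $H_1$-valued processes with $\|u^*\|_p<\infty$. For $u\in\mathbb S^p$, let $Y^u$ solve \eqref{fast} with input $(u_t,\Law_{u_t})$ and initial value $\zeta$. Let $\Gamma u$ solve \eqref{slow} with initial value $\xi$ and
\[
\mu_t=\Law_{u_t},\qquad g_t=f(u_t,\mu_t,Y^u_t),\qquad\sigma_t=B_1(u_t,\mu_t).
\]
By \eqref{f2} and \eqref{s1}, $\Gamma$ maps $\mathbb S^p$ into itself. Since $\W(\Law_{u_t},\Law_{u'_t})\le\|u_t-u'_t\|_p$, estimates \eqref{f3} and \eqref{s2} give
\begin{equation}\label{Gam}
\E\sup_{r\le t}|(\Gamma u)_r-(\Gamma u')_r|^p\le C_T\int_0^t\E|u_r-u'_r|^pdr ,
\end{equation}
with $C_T$ independent of $\e$. Hence a power of $\Gamma$ is a contraction, and $\Gamma$ has a unique fixed point in $\mathbb S^p$. The same is true in $\mathbb S^2$. The solutions of \eqref{sys} are exactly the pairs $(u,Y^u)$ with $u=\Gamma u\in\mathbb S^2$.
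\end{proof}

\section{Proof of Averaging principle}

In Sections 4.1--4.3 we work under the assumptions of Theorem \ref{T2}. In view of \eqref{Gam}, the task is to show that $\Gamma\bar X-\bar X$ is of order $\sqrt\e$.

\subsection{The frozen and averaged equations}

Let $P^{x,\mu}_t(y,\cdot)$ be the transition kernel of \eqref{frozen}. By Lemma \ref{Lfast} with $\e=1$ and constant input, the semigroup preserves $\Pt(H_2)$ and contracts $\W$ by the factor $e^{-\gamma t}$. It thus has an invariant measure $\nu^{x,\mu}\in\Pt(H_2)$. This measure attracts every Dirac mass, so it is the only invariant probability measure. By \eqref{f2}, $m(\nu^{x,\mu})\le C(1+|x|+m(\mu))$, and therefore
\begin{equation}\label{erg}
\W\big(P_t^{x,\mu}(y,\cdot),\nu^{x,\mu}\big)\le Ce^{-\gamma t}\big(1+|x|+m(\mu)+|y|\big).
\end{equation}
Applying It\^o's formula and $(\mathbf D_2)$ to two frozen solutions, and letting $t\to\infty$, we also get
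\begin{equation}\label{nulip}
\kappa_1\W(\nu^{x,\mu},\nu^{x',\mu'})^2\le c_3|x-x'|^2+\kappa_2\W(\mu,\mu')^2 .
\end{equation}
In particular $\bar f$ is Lipschitz. The fixed point argument of Section 3, with $g_t=\bar f(u_t,\Law_{u_t})$, gives a unique solution of \eqref{av}. Write $\bar\mu_t=\Law_{\bar X_t}$ and
\[
\bar A_t=A_1(\bar X_t,\bar\mu_t),\qquad\bar f_t=\bar f(\bar X_t,\bar\mu_t),\qquad\bar B_t=B_1(\bar X_t,\bar\mu_t).
\]
By \eqref{s1}, Gronwall's lemma and (A4),
\begin{equation}\label{apr}
\|\bar X^*\|_p^2+\Big\|\int_0^T\big(\|\bar X_t\|_{V_1}^\alpha+\|\bar A_t\|_{V_1^*}^{\alpha/(\alpha-1)}\big)dt\Big\|_{p/2}\le C_T(1+\|\xi\|_p)^2 .
\end{equation}

\begin{lemma}\label{inc}
For $0<h\le T$, let $D(h)=\int_h^T|\bar X_t-\bar X_{t-h}|^2dt$. Then $\|D(h)\|_{p/2}\le C_TK^2h$.
\end{lemma}

\begin{proof}
We integrate over $[h,T]$ the identity
\[
|\bar X_t-\bar X_{t-h}|^2=|\bar X_t|^2-|\bar X_{t-h}|^2-2\la\bar X_t-\bar X_{t-h},\bar X_{t-h}\ra .
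\]
The first two terms contribute at most $h(\bar X^*)^2$. The adapted process $v_s=\int_{(s-h)^+}^{s\wedge(T-h)}\bar X_r\,dr$ satisfies $v^*\le h\bar X^*$ and $\|v\|_{L^\alpha(0,T;V_1)}\le h\|\bar X\|_{L^\alpha(0,T;V_1)}$. By \eqref{av} and the ordinary and stochastic Fubini theorems,
\[
\int_h^T\la\bar X_t-\bar X_{t-h},\bar X_{t-h}\ra dt=\int_0^T\la\bar A_s+\bar f_s,v_s\ra ds+\int_0^T\la v_s,\bar B_sdW^1_s\ra .
\]
The first integral on the right is bounded in absolute value by
\[
h\int_0^T\big(\|\bar A_s\|_{V_1^*}^{\alpha/(\alpha-1)}+\|\bar X_s\|_{V_1}^\alpha+\bar X^*|\bar f_s|\big)ds.
\]
By the BDG inequality, the second has $L^{p/2}$ norm at most $C_Th\|\bar X^*\|_p\|\sup_s|\bar B_s|\|_p$. Now use \eqref{apr}.
\end{proof}

\subsection{Estimates of auxiliary processes}

In the notation of Section 3, define
\[
\hat Y=Y^{\bar X},\qquad\hat X=\Gamma\bar X,\qquad G_t=f(\bar X_t,\bar\mu_t,\hat Y_t)-\bar f_t .
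\]
Thus $\hat Y$ is the fast motion driven by the averaged solution, and $\hat X$ solves \eqref{slow} with data $(\bar\mu,\bar f_t+G_t,\bar B_t)$.

Let $(\G_t)_{t\ge0}$ be the usual augmentation of
\[
\F_0\vee\sigma(W^1_r:r\ge0)\vee\sigma(W^2_r:r\le t),
\]
and put $\G_t=\G_0$ for $t<0$. The whole path of $\bar X$ is $\G_0$-measurable, and $W^2$ is a $(\G_t)$-Wiener process. The processes $\hat X,\hat Y$ are adapted to the filtration generated by $\F_0,W^1,W^2$, which is contained in both $(\F_t)$ and $(\G_t)$. Hence $\hat Y$ also solves \eqref{fast} in $(\G_t)$.

Conditional expectations are taken through regular conditional laws of the paths, so they are jointly measurable in $(t,\omega)$. Set
\[
b_t=\E[G_t|\G_0],\qquad w_t=\W\big(\Law(\hat Y_t|\G_0),\nu^{\bar X_t,\bar\mu_t}\big).
\]
Since $f$ is Lipschitz, $|b_t|\le Cw_t$.

\begin{lemma}\label{mix}
For $t\in[0,T]$ and $s\in\R$,
\begin{equation}\label{m1}
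\|G_t\|_p\le C_TK,\qquad\big\|\E[G_t|\G_s]-b_t\big\|_p\le C_TKe^{-\gamma(t-s)/\e}.
\end{equation}
Moreover,
\begin{equation}\label{m2}
\Big\|\int_0^Tw_t^2\,dt\Big\|_{p/2}\le C_TK^2\e .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{f2} and \eqref{apr}, $\|\hat Y_t\|_p\le C_TK$. This gives the first bound in \eqref{m1}, and the second for $s\ge t$. For $s\le0$ the second bound is trivial.

Let $0<s<t$. Let $Y'$ solve \eqref{fast} on $[s,T]$ with input $(\bar X,\bar\mu)$ and $Y'_s=0$, and put $G'_t=f(\bar X_t,\bar\mu_t,Y'_t)-\bar f_t$. This variable is measurable with respect to $\G_0\vee\sigma(W^2_r-W^2_s:r\ge s)$, which is independent of $(W^2_r)_{r\le s}$. Hence $\E[G'_t|\G_s]=\E[G'_t|\G_0]$, and \eqref{f1} yields
\[
\big\|\E[G_t|\G_s]-b_t\big\|_p\le2\|G_t-G'_t\|_p\le Ce^{-\gamma(t-s)/\e}\|\hat Y_s\|_p .
\]

To prove \eqref{m2}, fix $t$. Let $\tilde Y$ solve \eqref{fast} on $[0,t]$ with $\tilde Y_0=\zeta$ and the constant input $(\bar X_t,\bar\mu_t)$. This input is admissible in the filtration $(\G_r)$. The conditional law of $\tilde Y_t$ given $\G_0$ is $P_{t/\e}^{\bar X_t,\bar\mu_t}(\zeta,\cdot)$. Indeed, when $(\bar X_t,\zeta)$ is replaced by a countably valued $\G_0$-measurable pair, this follows from uniqueness and Brownian scaling. The general case follows by approximation, using \eqref{f1}.

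Now compare $\hat Y$ with $\tilde Y$ by \eqref{f1} with $q=2$ and $s=0$, and apply \eqref{erg}. We obtain
\begin{align*}
w_t^2\le{}&\frac C\e\int_0^te^{-2\gamma h/\e}\big(|\bar X_t-\bar X_{t-h}|^2+\E|\bar X_t-\bar X_{t-h}|^2\big)dh\\
&+C_Te^{-2\gamma t/\e}(K+\bar X^*+|\zeta|)^2 .
\end{align*}
Integration in $t$ gives
\[
\int_0^Tw_t^2dt\le\frac C\e\int_0^Te^{-2\gamma h/\e}\big(D(h)+\E D(h)\big)dh+C_T\e(K+\bar X^*+|\zeta|)^2 .
\]
Since $\e^{-1}\int_0^\infty he^{-2\gamma h/\e}dh=\e/(4\gamma^2)$, Minkowski's inequality and Lemma \ref{inc} give \eqref{m2}.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

We state the key estimate in a form that also serves for Theorem \ref{T5}. Its proof uses the monotonicity of $A_1$ only through
\begin{equation}\label{rho}
\la A_1(u,\mu)-A_1(v,\mu),u-v\ra\le\rho(v)|u-v|^2 .
\end{equation}
For $R>0$, let
\[
\bar\tau=T\wedge\inf\Big\{t:\int_0^t\rho(\bar X_r)dr\ge R\Big\},\qquad
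\tau=\bar\tau\wedge\inf\Big\{t:\int_0^t\rho(\hat X_r)dr\ge R\Big\}.
\]
These are stopping times for both $(\F_t)$ and $(\G_t)$, and $\bar\tau$ is $\G_0$-measurable. For Theorem \ref{T2} we take $\rho\equiv c_1$ and $R=c_1T$, so that $\tau=\bar\tau=T$.

\begin{proposition}\label{key}
Let $Z=\hat X-\bar X$ and $S=\sup_{t\le\tau}|Z_t|$. Then $\|S\|_p\le C_{T,R}K\sqrt\e$.
\end{proposition}

\begin{proof}
We know from \eqref{s1} that $\|S\|_p<\infty$. In this proof $C$ may depend on $T$ and $R$.

\medskip
\textbf{Step 1. Prediction of the error.} For $s\le T$, let $X^s$ solve
\[
dX^s_t=\big[A_1(X^s_t,\bar\mu_t)+\bar f_t+\mathbf 1_{\{t\le s\}}G_t\big]dt+\bar B_tdW^1_t,\qquad X^s_0=\xi,
\]
and put $Z^s=X^s-\bar X$. Then $Z^T=Z$, and $Z^s=0$ for $s\le0$. For $s>0$ the data of this equation are adapted to the filtration generated by $\F_0$, $W^1$ and $W^2_{\cdot\wedge s}$. Hence \emph{the whole path of $Z^s$ is $\G_s$-measurable}.

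The stochastic integrals cancel in the difference of any two of the processes $X^s$. Also, the left side of \eqref{rho} is symmetric in $u$ and $v$. So, almost surely, for a.e.\ $t$,
\begin{align}
\frac12\frac d{dt}|Z_t-Z^s_t|^2&\le\rho(\hat X_t)|Z_t-Z^s_t|^2+\mathbf 1_{\{t>s\}}|G_t|\,|Z_t-Z^s_t|,\label{e1}\\
\frac12\frac d{dt}|Z^s_t|^2&\le\rho(\bar X_t)|Z^s_t|^2+\mathbf 1_{\{t\le s\}}\la G_t,Z^s_t\ra .\label{e2}
\end{align}
By \eqref{e1} and Gronwall's lemma, $Z^s=Z$ on $[0,s]$, and $|Z_t-Z^s_t|\le e^R\int_{s^+}^t|G_r|dr$ for $s^+\le t\le\tau$. By \eqref{e2}, $|Z^s_t|\le e^R|Z_s|$ for $0\le s\le t\le\bar\tau$.

For $t\in[0,T]$ and $s<t$, define the predictor
\[
\Theta(s,t)=\mathbf 1_{\{s<\tau,\ t\le\bar\tau\}}Z^s_t .
\]
It is $\G_s$-measurable, and we have shown that
\begin{equation}\label{pred}
|\Theta(s,t)|\le e^RS,\qquad\big\|\mathbf 1_{\{t\le\tau\}}\big(Z_t-\Theta(s,t)\big)\big\|_p\le CK(t-s),
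\end{equation}
where the second bound uses \eqref{m1}. Finally, \eqref{e2} with $s=T$ and the integral form of Gronwall's lemma give
\begin{equation}\label{en}
S^2\le2e^{2R}I,\qquad I=\sup_{t\le\tau}\Big|\int_0^t\la G_r,Z_r\ra dr\Big| .
\end{equation}

\textbf{Step 2. Decomposition of $I$.} Let $n=\lceil T/\e\rceil$ and $J_k=((k-1)\e,k\e]\cap[0,T]$ for $1\le k\le n$. For $t\in J_k$ and $0\le j<n$, put
\[
G^j_t=\E[G_t|\G_{(k-j)\e}]-\E[G_t|\G_{(k-j-1)\e}],\qquad\Theta^j_t=\Theta\big((k-j-1)\e,t\big).
\]
Then $G_t=b_t+\sum_{j<n}G^j_t$. By \eqref{m1} and \eqref{pred},
\begin{equation}\label{Gj}
\|G^j_t\|_p\le CKe^{-\gamma j},\qquad\big\|\mathbf 1_{\{t\le\tau\}}(Z_t-\Theta^j_t)\big\|_p\le CK(j+1)\e .
\end{equation}
We have $I\le I_1+I_2+\sum_{j<n}I_{3,j}$, where
\[
I_1=S\int_0^T|b_t|dt,\quad I_2=\sum_{j<n}\int_0^\tau|G^j_t|\,|Z_t-\Theta^j_t|dt,\quad I_{3,j}=\sup_{t\le T}\Big|\int_0^t\la G^j_r,\Theta^j_r\ra dr\Big| .
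\]
By H\"older's inequality, \eqref{m2} and \eqref{Gj},
\begin{equation}\label{I12}
\|I_1\|_{p/2}\le CK\sqrt\e\,\|S\|_p,\qquad\|I_2\|_{p/2}\le CK^2\e\sum_{j\ge0}(j+1)e^{-\gamma j}\le CK^2\e .
\end{equation}

\textbf{Step 3. The martingale terms.} Fix $j$ and let
\[
\chi_k=\int_{J_k}\la G^j_t,\Theta^j_t\ra dt,\qquad a_k=e^RS\int_{J_k}|G^j_t|dt .
\]
For $t\in J_k$, the variable $\Theta^j_t$ is $\G_{(k-j-1)\e}$-measurable. The variable $G^j_t$ is $\G_{(k-j)\e}$-measurable and has mean zero given $\G_{(k-j-1)\e}$. Both are square integrable. Thus $(\chi_k)$ is a martingale difference sequence for $(\G_{(k-j)\e})_k$.

By \eqref{pred}, $a_k$ bounds the integral of $|\la G^j,\Theta^j\ra|$ over $J_k$. Therefore
\[
|\chi_k|\le a_k,\qquad I_{3,j}\le\max_{l\le n}\Big|\sum_{k\le l}\chi_k\Big|+\max_ka_k,\qquad\sum_ka_k^2\le e^{2R}S^2\e\int_0^T|G^j_t|^2dt .
\]
The discrete BDG inequality holds for the exponent $p/2\ge1$. Together with the inequalities of H\"older and Minkowski and \eqref{Gj}, it gives
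\begin{align}
\|I_{3,j}\|_{p/2}\le C\Big\|\Big(\sum_ka_k^2\Big)^{1/2}\Big\|_{p/2}
&\le C\sqrt\e\,\|S\|_p\Big(\int_0^T\|G^j_t\|_p^2dt\Big)^{1/2}\notag\\
&\le CKe^{-\gamma j}\sqrt\e\,\|S\|_p .\label{I3}
\end{align}
Summing over $j$ and combining \eqref{en}, \eqref{I12} and \eqref{I3}, we find
\[
\|S\|_p^2\le CK^2\e+CK\sqrt\e\,\|S\|_p .
\]
The proposition follows by Young's inequality.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
We have $X^\e-\bar X=(\Gamma X^\e-\Gamma\bar X)+Z$. By \eqref{Gam} and Proposition \ref{key} with $\tau=T$,
\[
\E\sup_{r\le t}|X^\e_r-\bar X_r|^p\le C_T\int_0^t\E|X^\e_r-\bar X_r|^pdr+C_TK^p\e^{p/2},\qquad t\le T .
\]
Gronwall's lemma gives \eqref{main}.
\end{proof}

\subsection{Proofs of Theorems \ref{T3}--\ref{T5}}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
We use the standard principle that a local error bound and a contractive limit give a global bound (see \cite{SS}; see also \cite{CDGOS} for uniform in time averaging of SDEs).

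Comparison with the averaged solution restarted from $0$ gives $\|\bar X_{(n+1)T_0}\|_p\le\lambda\|\bar X_{nT_0}\|_p+C$. With \eqref{apr}, this shows that $\sup_{t\ge0}\|\bar X_t\|_p\le CK$. Put
\[
e_n=\|X^\e_{nT_0}-\bar X_{nT_0}\|_p,\qquad E_n=\sup_{t\le nT_0}\|X^\e_t-\bar X_t\|_p<\infty .
\]
By \eqref{f2}, $1+\|X^\e_{nT_0}\|_p+\|Y^\e_{nT_0}\|_p\le C(K+E_n)$.

Let $\bar X^{(n)}$ solve the averaged equation started from $X^\e_{nT_0}$ at time $nT_0$. For $t\in[nT_0,(n+1)T_0]$ we have
\[
\|X^\e_t-\bar X^{(n)}_t\|_p\le C\sqrt\e(K+E_n),\qquad\|\bar X^{(n)}_t-\bar X_t\|_p\le Ce_n .
\]
The first bound is Theorem \ref{T2} on the shifted stochastic basis. The second follows from \eqref{s2} and Gronwall's lemma, and by assumption it improves to $\lambda e_n$ at the right endpoint. Hence $e_{n+1}\le\lambda e_n+C\sqrt\e(K+E_n)$. Since $e_0=0$ and $E_n$ is nondecreasing, $e_n\le C\sqrt\e(K+E_n)$. The two bounds then give $E_n\le C_0\sqrt\e(K+E_n)$, with $C_0$ independent of $n$. If $C_0\sqrt\e\le1/2$, then $E_n\le2C_0K\sqrt\e$ for all $n$.
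\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T4}]
In Lemmas \ref{Lfast} and \ref{Lslow} and in \eqref{nulip} the measure is only a parameter, so these statements remain valid. Let $\Phi(\mu,\pi)=\mu(dx)\nu^{x,\pi}(dy)$. By \eqref{nulip} and the convexity of $\W^2$,
\[
\W\big(\Phi(\mu,\pi),\Phi(\mu',\pi')\big)^2\le\Big(1+\frac{c_3}{\kappa_1}\Big)\W(\mu,\mu')^2+\frac{\kappa_2}{\kappa_1}\W(\pi,\pi')^2 .
\]
Thus $\Phi(\mu,\cdot)$ has a unique fixed point $\Pi(\mu)$, and $\Pi$ is Lipschitz.

By It\^o's formula and $(\mathbf D_2)$, two solutions of \eqref{fast} with the same initial value and with inputs $(u,\pi)$, $(u',\pi')$ satisfy
\begin{equation}\label{jl}
\kappa_1\int_0^t\|Y_r-Y'_r\|_2^2dr\le\int_0^t\big(c_3\|u_r-u'_r\|_2^2+\kappa_2\W(\pi_r,\pi'_r)^2\big)dr .
\end{equation}
Fix $u\in\mathbb S^2$, and send a progressively measurable $v\in L^2([0,T]\times\Omega;H_2)$ to the solution with input $(u_t,\Law_{(u_t,v_t)})$ and initial value $\zeta$. By \eqref{jl} this map is a contraction. Its fixed point $Y^u$ satisfies
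\[
(\kappa_1-\kappa_2)\int_0^t\|Y^u_r-Y^{u'}_r\|_2^2dr\le(c_3+\kappa_2)\int_0^t\|u_r-u'_r\|_2^2dr.
\]
Well-posedness now follows as in Theorem \ref{T1}, with $\mu_t=\Law_{(u_t,Y^u_t)}$.

The coefficients obtained by substituting $\Pi(\mu)$ for the measure argument satisfy the assumptions of Theorem \ref{T2} with $p=2$. Let $\bar X,\hat X,\hat Y,w$ be the associated processes, and put $\delta_t=\W(\Law_{(X^\e_t,Y^\e_t)},\Pi(\bar\mu_t))$. Conditioning on $\G_0$ and using the fixed point equation for $\Pi$, we get $\W(\Law_{(\bar X_t,\hat Y_t)},\Pi(\bar\mu_t))\le\|w_t\|_2$. Hence
\[
\delta_t\le\|Y^\e_t-\hat Y_t\|_2+\|X^\e_t-\bar X_t\|_2+\|w_t\|_2 .
\]
Insert this in \eqref{jl} for $Y^\e$ and $\hat Y$. Since $\kappa_2<\kappa_1$, Young's inequality and \eqref{m2} give
\[
\int_0^t\big(\|Y^\e_r-\hat Y_r\|_2^2+\delta_r^2\big)dr\le C\int_0^t\|X^\e_r-\bar X_r\|_2^2dr+C_TK^2\e .
\]
By \eqref{s2}, $\E\sup_{r\le t}|X^\e_r-\hat X_r|^2$ is at most $C_T$ times the right side. Proposition \ref{key} and Gronwall's lemma complete the proof.
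\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T5}]
Here constants may depend on the initial values. We use the following case of \cite[Theorem 5.1.3]{LR}. Replace the right sides of the first and third inequalities in \eqref{KR} by $C\rho(v)|u-v|^2$ and $C\rho(v)$, with $\rho$ of the form given in the theorem. Suppose that $\varphi$ is bounded, that $|B(v)|\le C(1+|v|)$, and that the initial value is deterministic. Then there is a unique solution, and $X^*$ has all moments.

After enlarging $\ell$ if necessary, this applies to \eqref{av} and to the truncated equations in the proof of Lemma \ref{Lslow}. So $\bar X$, $\hat X$ and $X^s$ are well defined. The proof of \eqref{s1} used only (A3), so that estimate persists. Applied to $\bar X$ with large exponents, it gives $\E\int_0^T\rho(\bar X_t)dt<\infty$. Thus the left side of \eqref{apr} is finite for $p=2$. Lemmas \ref{inc} and \ref{mix} and Proposition \ref{key} follow for $p=2$ with the same proofs.

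Applied to $\hat X$ with $p=2$, estimate \eqref{s1} shows that $\hat X^*$ and $\int_0^T\|\hat X_t\|_{V_1}^\alpha dt$ are bounded in probability, uniformly in $\e$. The same then holds for $\int_0^T\rho(\hat X_t)dt$. Consequently
\begin{equation}\label{tight}
\lim_{R\to\infty}\sup_{\e\in(0,1]}\PP(\tau<T)=0 .
\end{equation}

Apply It\^o's formula to $\exp(-2\int_0^t\rho(\hat X_r)dr)\,|X^\e_t-\hat X_t|^2$. The derivative of the weight absorbs the contribution of $A_1$, and the weight lies in $[e^{-2R},1]$ up to time $\tau$. The BDG inequality, Gronwall's lemma and then \eqref{f3} give
\begin{align*}
\E\sup_{r\le t\wedge\tau}|X^\e_r-\hat X_r|^2&\le C_{T,R}\,\E\int_0^{t\wedge\tau}\big(|X^\e_r-\bar X_r|^2+|Y^\e_r-\hat Y_r|^2\big)dr\\
&\le C_{T,R}\,\E\int_0^{t\wedge\tau}|X^\e_r-\bar X_r|^2dr .
\end{align*}
By Proposition \ref{key} and Gronwall's lemma, $\E\sup_{t\le\tau}|X^\e_t-\bar X_t|^2\le C_{T,R}\,\e$. The probability in the theorem is therefore at most $\PP(\tau<T)+C_{T,R}M^{-2}$. Let $M\to\infty$ and then use \eqref{tight}.
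\end{proof}

\section{Application to examples}

Let $\mathcal O\subset\R^d$ be a smooth bounded domain, and let $\lambda_1$ be its first Dirichlet eigenvalue. In Sections 5.1 and 5.2 we take
\[
V_2=W^{1,2}_0(\mathcal O),\qquad H_2=L^2(\mathcal O),\qquad A_2(u,\mu,v)=\Delta v+g(u,\mu,v).
\]
Here $g:H_1\times\Pt(H_1)\times H_2\to H_2$ is Lipschitz, with constant $L_g$ in $v$, and $f,B_1,B_2$ are Lipschitz as in (A2) and (H2). Hypothesis \ref{h2} and $(\mathbf D_p)$ then hold with $\beta=2$ if
\begin{equation}\label{gap}
2(\lambda_1-L_g)>(p-1)L_{B_2}^2 .
\end{equation}

\subsection{Slow-fast porous media and $p$-Laplace type equations}

Let $r>\max\{1,2d/(d+2)\}$ and consider either of the operators
\begin{align*}
A_1(u)&=\Delta(|u|^{r-2}u),&V_1&=L^r(\mathcal O),&H_1&=(W_0^{1,2}(\mathcal O))^*,\\
A_1(u)&=\operatorname{div}(|\nabla u|^{r-2}\nabla u),&V_1&=W_0^{1,r}(\mathcal O),&H_1&=L^2(\mathcal O),
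\end{align*}
where the absolute values are pointwise. The Sobolev embedding gives $V_1\subset H_1$. In both cases $A_1$ is continuous, $\la A_1(u)-A_1(v),u-v\ra\le0$, $\la A_1(u),u\ra=-\|u\|_{V_1}^r$ and $\|A_1(u)\|_{V_1^*}\le\|u\|_{V_1}^{r-1}$. So Hypothesis \ref{h1} holds with $\alpha=r$, and \eqref{gap} implies \eqref{main}.

For $r\ge2$ this raises the order in \cite[Section 5]{HLL} from $1/6$ to $1/2$. The range $r<2$ covers fast diffusion and singular $p$-Laplace equations, which are not included there.

\subsection{Slow-fast Navier-Stokes and Burgers equations}

The 2D Navier-Stokes operator and the 1D Burgers operator, on their usual Gelfand triples, satisfy the conditions of Theorem \ref{T5} with $\alpha=\ell=2$, see \cite[Section 5.1]{LR}. Let the other coefficients be independent of the measure, and assume \eqref{gap} with $p=2$. The coupled system is well posed by \cite[Theorem 5.1.3]{LR} on the product triple. By Theorem \ref{T5}, $\e^{-1/2}\sup_{t\le T}\|X^\e_t-\bar X_t\|_{L^2}$ is bounded in probability, for arbitrary deterministic $L^2$ initial values.

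\subsection{Slow-fast SDEs and optimality}

Now let $V_i=H_i$ be Euclidean spaces and let $W^1,W^2$ be real Brownian motions. In (i)--(iii) we take $A_1=B_1=0$ and $\xi=0$.

\medskip
\noindent(i) \emph{The order.} Let $H_1=\R^2$, $H_2=\R$, $f(x,y)=(y,|x_1|)$, $A_2=-y$, $B_2=1$ and $\zeta=0$. Then $\bar X=0$. The first coordinate is the classical example (cf.\ \cite{L}):
\[
X^{\e,1}_t=\sqrt\e\int_0^t\big(1-e^{-(t-s)/\e}\big)dW^2_s .
\]
Thus $\e^{-1/2}X^{\e,1}_T\to W^2_T$ in every $L^q(\Omega)$, and order $1/2$ is optimal even in probability. Moreover, $\e^{-1/2}\E X^{\e,2}_T\to\int_0^T\sqrt{2t/\pi}\,dt>0$. So under the present hypotheses the weak order is also exactly $1/2$, even for linear test functions.

\medskip
\noindent(ii) \emph{The threshold for averaging.} Let $H_1=\R$, $H_2=\mathbb C\cong\R^2$, $f=|y|$, $A_2=-\kappa y$ and $B_2=iLy$, so that $L_{B_2}=L$. Take a deterministic $\zeta\ne0$. Then $|Y^\e_t|=|\zeta|e^{(L^2/2-\kappa)t/\e}$. If $2\kappa<L^2$, then $X^\e_T\to\infty$. If $2\kappa=L^2$, then $X^\e_t=t|\zeta|$ for all $\e$. This depends on the initial value of the fast component, so there is no averaged equation.

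\medskip
\noindent(iii) \emph{The threshold for $p$-th moments.} Let $H_1=H_2=\R$, $f=y$, $A_2=-\kappa y$, $B_2=Ly$ and $\zeta=1$, with $L^2<2\kappa<(p-1)L^2$. Then $\bar X=0$, and $Y^\e$ is a positive geometric Brownian motion. For $\e<T$,
\[
X^\e_T\ge\e Y^\e_{T-\e}\cdot\frac1\e\int_{T-\e}^T\frac{Y^\e_t}{Y^\e_{T-\e}}dt .
\]
The last factor is independent of $Y^\e_{T-\e}$, and its law does not depend on $\e$. Hence
\[
\E|X^\e_T|^p\ge c\,\e^p\exp\Big(\frac{pT}{2\e}\big((p-1)L^2-2\kappa\big)\Big)\longrightarrow\infty .
\]

\noindent(iv) \emph{No moment rate under local monotonicity.} This example is in the spirit of \cite{HHJ}. Let $H_1=\R^2$, $H_2=\R$, $\phi(z)=\max\{-1,\min\{z,1\}\}$ and
\[
A_1(x)=(0,\phi(x_1^4x_2)),\quad B_1=(1,0),\quad f=(0,y),\quad A_2=-y,\quad B_2=0,
\]
with $\xi=0$ and $\zeta=1$. The map $A_1$ is bounded, and its Lipschitz constant on the unit ball around $v$ is at most $C(1+|v|^4)$. So Theorem \ref{T5} applies.

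We have $\bar X=(W^1,0)$, and $z=X^{\e,2}$ solves $\dot z_t=\phi((W^1_t)^4z_t)+e^{-t/\e}$. It is nondecreasing, with $z_1\ge\e/2$. Take $\e$ so small that $l=\log(2/\e)\ge1$. The event $\{\min_{[1,2]}W^1\ge l^{1/4}\}$ has probability at least $ce^{-C\sqrt l}$. On this event $\dot z\ge\min\{lz,1\}$ on $[1,2]$, and hence $z_2\ge1/l$. Therefore, for every $q>0$,
\[
\E|X^\e_2-\bar X_2|^q\ge c\,l^{-q}e^{-C\sqrt l},
\]
which decays more slowly than any power of $\e$.

\end{document}
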